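\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ot}{\otimes}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
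\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\CYB}{\operatorname{CYB}}
\newcommand{\id}{\operatorname{id}}

\title{The Finite-Dimensional Representation Theory of\\ Twisted Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Call a Hopf algebra over $\C$ pseudoinvolutive if the trace of $S^2$ on each finite-dimensional subcoalgebra equals its dimension. Etingof and Gelaki showed in [EG2] that every pseudoinvolutive cotriangular Hopf algebra is obtained from the function algebra $\cO(G)$ of a pro-algebraic group by twisting the product with a Hopf $2$-cocycle $J$. For finite $G$ they had already found the irreducible representations of this Hopf algebra $A_J$ [EG1, Theorem 3.2]. These are indexed by double cosets of the support of $J$ and projective representations of stabilizers, and their dimensions divide $|G|$.

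This description has since been carried over to finite group schemes [GS]. In positive dimension, the finite-dimensional irreducible representations were studied for unipotent and connected nilpotent groups in [G2], and determined for unipotent groups in [BG], where they are all one-dimensional. For general $G$, the recent paper [G3] treats the one-sided twists of $\cO(G)$, but not the Hopf algebras $A_J$.

In this paper we classify the finite-dimensional irreducible representations of $A_J$ for \emph{every} complex affine algebraic group $G$ and \emph{every} Hopf $2$-cocycle $J$ (Theorem \ref{main}). They are indexed by the orbits of a finite group $F\times F$ on a set $C\times\Lambda$, together with projective representations $U$ of the stabilizers $K$. Here $C$ is an explicit closed subgroup of $G$, and $\Lambda$ is the set of irreducible representations $Y_\lambda$ of a semisimple Lie algebra. Their dimensions are
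$$\frac{|F|}{|K|}\,\dim Y_\lambda\,\dim U.$$
The factor $Y_\lambda$ does not appear for finite or nilpotent groups. As corollaries we get an extension of the divisibility theorem of [EG1], and the complete reducibility of tensor products of finite-dimensional irreducible representations. Infinite-dimensional representations are not considered.

The double coset method comes from [Mo] and [EG1], and we use the theory of supports of [G1] and [G3]. The idea of quantizing an $r$-matrix through a moment map is Drinfeld's [D]. We also need an auxiliary normal form for $J$. Lacking a reference, we prove it in the last section.

\section{Preliminaries}

\subsection{Twists and Bimodules}\label{gal}

A \emph{representation} of an algebra means a finite-dimensional right module. A \emph{twist} for $G$ is a Hopf $2$-cocycle $J\in(\cO(G)^{\ot2})^*$, which we also view as a natural family of operators on tensor products of two $G$-modules. Its R-form is $R=J_{21}^{-1}J$. For twists $J',J$, let $A_{J',J}$ be $\cO(G)$ with the product
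$$a\cdot b=J'^{-1}(a_1,b_1)\,a_2b_2\,J(a_3,b_3).$$
Put $A_J=A_{J,J}$ and $B_J=A_{1,J}$. We write $A_J(G)$, $B_J(G)$ when the group has to be shown.

The following facts are standard; see [Bi]. They hold over any field, and also for the Galois object and Hopf algebra attached to any fiber functor on $\Rep G$. The coproduct is an algebra map $A_{J',J}\to A_{J',J''}\ot A_{J'',J}$, so representations can be tensored and dualized. The algebra $A_{J',J}$ is a right $A_J$-Galois object. The action $(g\cdot b)(x)=b(g^{-1}x)$ makes $B=B_J$ a $G$-Galois object, with fiber functor $Y\mapsto(Y\ot B)^G$. Morphisms of Galois objects are isomorphisms.
\begin{enumerate}
\item[(a)] Every equivariant $B$-module $M$ equals $B\ot M^G$. So $B$ has no proper nonzero $G$-stable one-sided ideals. The map $B\ot\cO(G)^*\to\End B$ is injective.
\item[(b)] For a representation $V$ of $A_{J',J}$, make $M=B_{J'}\ot V$ a bimodule by $(b'\ot v)b=b'b_1\ot vb_2$. This identifies representations with equivariant $(B_{J'},B_J)$-bimodules that are finitely generated over $B_{J'}$, and it respects tensor products.
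\item[(c)] The bimodules $B\ot Y$ define a tensor functor $\Rep G\to\Rep A_J$, which is the action through the R-form. If $B$ is central simple, the subbimodules of $B\ot Y$ are the $B\ot Y'$. So subrepresentations then correspond to $G$-submodules of $Y$.
\item[(d)] For a Galois object with coaction $b\mapsto b_{(0)}\ot b_{(1)}$, the Miyashita--Ulbrich action $\triangleleft$ of the Hopf algebra is characterized by $bb'=b'_{(0)}(b\triangleleft b'_{(1)})$. It preserves two-sided ideals. For the coaction of $A_J$ on $B$ it is $b\triangleleft a=b_1R(b_2,a)$.
\end{enumerate}

A twist is \emph{minimal} if $R$ is nondegenerate. Over $\C$, every twist is gauge equivalent to a minimal twist for a closed subgroup $H$, its \emph{support}. This pair is unique up to conjugation and gauge equivalence [G1, Theorem 3.1]. By [G3, Section 3], the maximal ideals of $B_J$ form the $G$-set $G/H$, and $B_J$ is simple if and only if $J$ is minimal. (Its center is then $\C$, since its dimension is countable.) Moreover, $B_J$ has a nonzero representation if and only if $H$ is finite.

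We also use Schneider's theorem [S, Theorem I]. Let an algebraic group $Z$ act on an algebra $Q$. Suppose that $Q$ is an injective $Z$-module and that the Galois map $Q\ot Q\to Q\ot\cO(Z)$ is onto. Then $Q$ is Galois over $Q^Z$, and taking invariants is an equivalence from equivariant $Q$-modules to $Q^Z$-modules. The hypotheses pass to quotients by $Z$-stable ideals.

The next lemma is a form of Movshev's construction [Mo].

\begin{Lemma}\label{mov}
Let $B$ be a Galois object for an affine algebraic group $G$ over an algebraically closed field, and let $\pi:B\to E=\Mat_n$ be a surjection. Then $E$ is a Galois object for the scheme-theoretic stabilizer $\Gamma$ of $\ker\pi$. In particular, $|\Gamma|=n^2$.
\end{Lemma}

\begin{proof}
Let $\pi':B\to E\ot\cO(G)$ be the coaction followed by $\pi$. Make $E\ot\cO(G)$ a $B$-bimodule through $\pi$ on the left and $\pi'$ on the right. The Galois map identifies it with $E\ot B$, so its quotient $N$ by commutators has dimension $n^2$.

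Now $N$ is an $\cO(G)$-module. Its fiber at $g$ is dual to the space of intertwiners between $\pi$ and $\pi\circ g$, which has dimension at most $1$. Hence $N\cong\cO(\Gamma')$ for a subscheme $\Gamma'$ of length $n^2$. The projection to $N$ has the form $\operatorname{tr}(u\,\cdot)$, where $u\in E\ot\cO(\Gamma')$ intertwines $\pi$ and $\pi'$. At every point $u$ is nonzero, hence invertible by Schur's lemma. So $\Gamma'\subset\Gamma$. The Galois map $E\ot E\to E\ot\cO(\Gamma)$ is onto, so it is bijective by counting dimensions.
\end{proof}

\subsection{Nilpotent r-matrices}\label{nil}

Fix an embedding $G\subset GL(X)$, and let $\fg=\operatorname{Lie}G$. Let
$$J(r)=1+r/2+\sum_{k\ge2}J_k(r)$$
be a universal quantization of the classical Yang--Baxter equation $\CYB(r)=0$; see [EK] and [EG2, Section 5]. Each term of $J_k(r)$ distributes the legs of $r^{\ot k}$ between two nonempty products in $U(\fg)$. The twist equation is a formal consequence of $\CYB(r)=0$. That is, for any $r\in\wedge^2\fg$ its defect is a sum of terms containing $\CYB(r)$. The quadratic part of the defect antisymmetrizes to a nonzero multiple of $\CYB(r)$.

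We call $r$ \emph{nilpotent} if it has only positive weights for some cocharacter of $GL(X)$. The weights define decreasing filtrations on $\End X$, on its Lie subalgebras and on their enveloping algebras, and $r$ has degree at least $1$. Elements of $\fg$ of positive degree act nilpotently in all representations of $G$ and of its finite covers. By the PBW theorem, in each such representation the elements of $U(\fg)$ of large degree act by zero. So if $r$ is a nilpotent solution of $\CYB(r)=0$, then $J(r)$ is a twist for $G$, invariant under the stabilizer of $r$.

We will twice use the following \emph{inversion principle}. Let $r'=r+\sum_{k\ge2}P_k(r)$, where $P_k$ comes from a filtration-preserving $k$-linear map that is equivariant for a group $\Theta$. Inverting the formal series expresses $r$ through $r'$ in the same way, and both sums are finite. Hence $r$ and $r'$ have the same stabilizer in $\Theta$.

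\section{The Main Result}

Fix a $\mathbb{Q}$-subspace $\LL\subset\C$ complementary to $2\pi i\mathbb{Q}$. Then $\C^*$ is the direct product of $\exp\LL$ and the group of roots of unity. Consider the following data:
\begin{itemize}
\item a nilpotent solution $r\in\wedge^2\fg$ of $\CYB(r)=0$;
\item a torus $T\subset G$ fixing $r$, and $s\in\wedge^2\ft$ such that $s(\nu,\nu')\in\LL$ for all characters $\nu,\nu'$ of $T$, and $s(\nu,\cdot)\ne0$ for all nontrivial $\nu$;
\item a minimal twist $J_F$ for a finite subgroup $F$ of
$$C=\{g\in G\mid \operatorname{Ad}(g)r=r,\ \operatorname{Ad}(g)s=s\}.$$
\end{itemize}
Put $J_0=J(r)e^{s/2}$. It is a $C$-invariant twist, so $J_0J_F$ is a twist too. Let $H$ be the smallest closed subgroup which contains $T$ and whose Lie algebra $\fh$ contains the components of $r$. It is connected and normalized by $C$.

\begin{Proposition}\label{normal}
Every twist for $G$ is gauge equivalent to $J_0J_F$ for some such data. The support of $J_0J_F$ is $HF$.
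\end{Proposition}

The second statement is Lemma \ref{min}, and the first is proved in Section 5. We may therefore take $J=J_0J_F$.

Let $\fl$ be the quotient of $\fh$ by its radical, and let $Y_\lambda$, $\lambda\in\Lambda$, be the irreducible finite-dimensional $\fl$-modules. The group $C$ acts on $\Lambda$, and $F\times F$ acts on $C\times\Lambda$ by
$$(f_1,f_2)(c,\lambda)=(f_1cf_2^{-1},f_2\lambda).$$
The stabilizer of $(c,\lambda)$ is isomorphic to
$$K_{c,\lambda}=\{f\in F\cap c^{-1}Fc\mid f\lambda=\lambda\}.$$
Let $W_1$ and $W_2$ be the simple modules over the matrix algebras $A_{J_F,1}(F)$ and $B_{J_F}(F)$. They are mutually dual projective representations of $F$ [EG1, Section 2.2]. The group $K_{c,\lambda}$ acts projectively on
$$W_{c,\lambda}=W_1\ot Y_\lambda\ot W_2,$$
where $f$ acts as $cfc^{-1}$ on $W_1$ and as $f$ on the other two factors.

\begin{Theorem}\label{main}
Choose a point $(c,\lambda)$ in each orbit of $F\times F$ on $C\times\Lambda$. The finite-dimensional irreducible representations of $A_J$ are in bijection with the triples $(c,\lambda,U)$, where $U$ is an irreducible projective representation of $K_{c,\lambda}$ with the same $2$-cocycle as $W_{c,\lambda}$, both taken up to isomorphism. The representation attached to $(c,\lambda,U)$ has dimension
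$$\frac{|F|}{|K_{c,\lambda}|}\,\dim Y_\lambda\,\dim U.$$
\end{Theorem}

For finite $G$ we have $r=s=0$, $C=G$ and $\fl=0$, and this is [EG1, Theorem 3.2]. For unipotent $G$ we have $F=1$ and $\fl=0$, and we recover the description of [BG].

\begin{Corollary}
Each of these dimensions is $\dim Y_\lambda$ times a divisor of $|F|$. If the identity component of the support of $J$ is solvable, they all divide $|F|$. Otherwise they are unbounded.
\end{Corollary}

\begin{proof}
The degree of an irreducible projective representation of a finite group divides its order [CR, Proposition 11.44].
\end{proof}

\begin{Corollary}
Let $A$ be a pseudoinvolutive cotriangular Hopf algebra over $\C$. Then the tensor product of two finite-dimensional irreducible representations of $A$ is completely reducible.
\end{Corollary}

\begin{proof}
Some finitely generated Hopf subalgebra has the same image as $A$ in the three representations involved. So by [EG2] we may assume that $A=A_J(G)$ with $G$ algebraic. By Proposition \ref{conn} below, semisimple representations of $A_{J_0}$ are closed under tensor products. By Subsection \ref{fin}, the semisimple representations of $A_J$ are the direct summands of the modules $W_1\ot V\ot W_2$ with $V$ semisimple over $A_{J_0}$. It remains to note that $A_{J_0}$ acts on $W_2\ot W_1$ through $\cO(F)$, hence semisimply.
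\end{proof}

\begin{Example}
Let $G=GL_n\ltimes\C^n\subset GL_{n+1}$, and let $\xi\in\fg^*$ be the sum of the entries just above the diagonal. The coadjoint orbit of $\xi$ is open and free, and it contains $\xi+a\operatorname{tr}$ for all $a\in\C$. So the form $\xi([x,y])$ is nondegenerate, and its inverse $r$ satisfies $\CYB(r)=0$. It has weight $1$ for the cocharacter $\operatorname{diag}(t^n,\dots,t,1)$. Take $s=0$ and $F=1$. An element $g$ fixes $r$ exactly when $g\xi-\xi\in\C\operatorname{tr}$, so $C\cong\mathbb{G}_a$. Thus $A_J$ has one family of irreducible representations, parametrized by $\C$, for each irreducible representation $Y_\lambda$ of $\mathfrak{sl}_n$. Its members have dimension $\dim Y_\lambda$, and there are no other finite-dimensional irreducible representations.
\end{Example}

\section{Proof of Theorem \ref{main}}

Put $A_0=A_{J_0}$ and $B_0=B_{J_0}(H)$. Let $\ff$ be the Lie algebra spanned by the components of $r$, so that $r$ is nondegenerate on $\ff$. Put $\fn=\ff+\ft$ and $\fa=[\fh,\fh]$. Since $\fh$ is the algebraic hull of $\fn$, we have $\fa=[\fn,\fn]\subset\ff$. In particular, $\ff$ and $\fn$ are ideals of $\fh$.

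\subsection{The Moment Map}

For a $2$-cocycle $\eta$ on $\ff$ and $x\in\ff$, define a formal function $m_x^\eta\in U(\ff)^*$ by $m^\eta_x(1)=0$ and
$$m_x^\eta(a_1\cdots a_k)=(-1)^k\eta\big(a_k,[a_{k-1},\dots,[a_1,x]\dots]\big).$$
Equivalently, these functions vanish at the identity and satisfy $y\cdot m^\eta_x=m^\eta_{[y,x]}+\eta(y,x)$ for the action by left translations.

\begin{Lemma}\label{omega}
There is a nondegenerate $2$-cocycle $\omega$ on $\ff$, with the same stabilizer in $\operatorname{Aut}\ff$ as $r$, such that in every representation of $H$
$$(m_x^\omega\ot\id)\big(J(r)-J(r)_{21}\big)=-x\qquad(x\in\ff).$$
\end{Lemma}

\begin{proof}
The formal twist $J(\hbar r)$ defines a star product on $U(\ff)^*[[\hbar]]$, which quantizes a symplectic formal disc. Its center is $\C[[\hbar]]$. By the formal Poincar\'e lemma, each derivation has the form $\hbar^{-1}[m,\cdot]$. Let $m_x$ vanish at the identity and give the left translation by $x$. Then
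$$y\cdot m_x-m_{[y,x]}=\hbar^{-1}[m_y,m_x]-m_{[y,x]}$$
is central. So it equals $\eta_\hbar(y,x)$ for a $2$-cocycle $\eta_\hbar$, and $m_x=m_x^{\eta_\hbar}$. Evaluating commutators with $m_x$ at the identity gives
\begin{equation}\label{mom}
\hbar^{-1}(m_x^{\eta_\hbar}\ot\id)\big(J(\hbar r)-J(\hbar r)_{21}\big)=-x.
\end{equation}

Write $r=\sum a\ot b$. In each term of (\ref{mom}), $\eta_\hbar$ is paired with a leg of $r$. So it enters only through $E_\hbar=\sum\eta_\hbar(a,\cdot)b\in(\End\ff)[[\hbar]]$. Applying the PBW projection $U(\ff)\to\ff$ to (\ref{mom}), we get
$$E_\hbar+\sum_{k\ge1}\hbar^k\Psi_k(r;E_\hbar)=\id.$$
Here $\Psi_k$ is linear in $E_\hbar$, homogeneous of degree $k$ in $r$, and built from the bracket and contractions. Solving recursively gives $E_\hbar=\id+\sum_{k\ge1}\hbar^kE^{(k)}(r)$, where $E^{(k)}$ is of the same kind and homogeneous of degree $k$. Thus $E^{(k)}(r)$ raises the filtration by $k$. Hence $E_\hbar$ is a polynomial in $\hbar$, and $E_1$ is unipotent.

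In a given representation only finitely many terms of (\ref{mom}) are nonzero, so we may set $\hbar=1$. The cocycle $\omega=\eta_1$ is nondegenerate, with inverse $(\id\ot E_1^{-1})r$. The inversion principle gives the claim about stabilizers.
\end{proof}

\begin{Lemma}\label{mu}
There are functions $\mu_x\in\cO(H)$, linear in $x\in\fa$, and a closed subgroup $Z\subset C\cap H$ centralizing $T$, such that:
\begin{enumerate}
\item $[\mu_x,b]=x\cdot b$ for all $b\in B_0$.
\item $H/Z$ is affine. The subalgebra $\cO(H/Z)$ of $B_0$ is generated by the $\mu_x$ and the inverse of one element of the algebra they generate.
\end{enumerate}
Moreover, $\ft\cap\fa=0$.
\end{Lemma}

\begin{proof}
Write $\fn=\ff\rtimes\ft'$ with $\ft'\subset\ft$, and extend $\omega$ to a $T$-invariant $2$-cocycle on $\fn$ with kernel $\ft'$. For a $2$-cocycle $\eta$ on $\fn$ and $x\in\fn$ we have
\begin{equation}\label{cartan}
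(x\cdot\eta)(y,y')=-\eta(x,[y,y']).
\end{equation}
So $\fn$, and hence $H$, preserves the affine space $\Af$ of cocycles cohomologous to $\omega$. This space is modeled on $\fa^*$. Define $\mu_x$ by
$$\mu_{[y,y']}(g)=(g\omega-\omega)(y,y'),$$
and let $Z\subset H$ be the stabilizer of $\omega$. The $\mu_x$ are right $Z$-invariant, $g\cdot\mu_x-\mu_{gx}$ is constant, and $\mu_x$ restricts to $m_x^\omega$ on $U(\ff)$.

By Lemma \ref{omega}, $Z$ fixes $r$. For $z\in\ft$, the form $\omega(z,\cdot)$ vanishes on $\fa$ by (\ref{cartan}), so it is $H$-invariant. Thus for $g\in Z$ the element $gz-z\in\fa\subset\ff$ lies in the kernel of $\omega$, and is zero. So $Z$ centralizes $T$, and $Z\subset C$.

1. Since $T\subset Z$, the factor $e^{s/2}$ does not affect products with $\mu_x$. So the identity holds at the unit of $H$ by Lemma \ref{omega}, and everywhere by equivariance.

2. Let $\delta(\eta)$ be the Pfaffian of $\eta|_\ff$. This is a semi-invariant polynomial on $\Af$. By (\ref{cartan}), every orbit in the irreducible set $\{\delta\neq0\}$ is open. So this set is $H/Z$, and $\cO(H/Z)=\cO(\Af)[\delta^{-1}]$ as an $H$-module.

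Symmetrized products of the $\mu_x$ in $B_0$ define an $H$-map $\sigma:\cO(\Af)\to\cO(H/Z)$. Right multiplication by $\mu_x$ is left multiplication by $\mu_x$ minus the action of $x$. So right multiplication by $\sigma(P)$ comes from an element of $B_0\ot U(\fa)$ whose symbol is, up to sign, the top homogeneous part of $P$. By \ref{gal}(a), $\sigma$ is injective. Thus $\sigma(\delta)$ is a nonzero multiple of a character of $H$, and is invertible. For a finite-dimensional $H$-module $Y$ and $m\gg0$ we get
\begin{align*}
\dim\Hom_H\big(Y,\sigma(\delta)^{-m}\sigma(\cO(\Af))\big)&=\dim\Hom_H\big(Y,\delta^{-m}\cO(\Af)\big)\\
&=\dim\Hom_H\big(Y,\cO(H/Z)\big)<\infty.
\end{align*}
So the subspaces $\sigma(\delta)^{-m}\sigma(\cO(\Af))$ exhaust $\cO(H/Z)$.

Finally, let $z\in\ft\cap\fa$. The radical of $\fa$ consists of nilpotent elements, so $z$ lies in a Levi subalgebra $\fl'$. By complete reducibility $\fl'$ fixes some $\eta\in\Af$, that is, $\eta(\fl',\fa)=0$. As $\fl'$ is perfect, the cocycle identity gives $\eta(\fl',\fn)=0$. Hence $\omega(z,y)=\xi([z,y])$ for a linear form $\xi$. So $\omega(z,\cdot)$ vanishes on the kernel of the semisimple operator $\operatorname{ad}z$. It also vanishes on its image, which lies in $\fa$. Therefore $z=0$.
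\end{proof}

\subsection{Minimality}

For a character $\chi$ of $H$, let $s(\chi)=(d\chi\ot\id)s\in\ft$, and let
$$\kappa_\chi=\big((\id\ot\chi)J_0\big)^{-1}(\chi\ot\id)J_0$$
be the contraction of the R-form of $J_0$ with $\chi$. Since $d\chi$ kills elements of positive degree, $\kappa_\chi$ acts on $X$ as $e^{s(\chi)}n_\chi$, where $n_\chi$ is unipotent and commutes with $T$. Moreover, $n_\chi-1$ equals $(d\chi\ot\id)r$ plus terms of strictly higher degree, and it vanishes if $(d\chi\ot\id)r=0$.

Suppose that $\kappa_\chi$ has finite order. Then $n_\chi=1$, and $s(\chi,\nu)\in\LL\cap2\pi i\mathbb{Q}=0$ for all $\nu$. So $d\chi$ vanishes on $\ff$ and on $\ft$. Thus
\begin{equation}\label{kappa}
\kappa_\chi\text{ has finite order only if }\chi=1.
\end{equation}
The same comparison of degrees shows that an additive character $p$ of $H$ with $(p\ot\id)(J_0-(J_0)_{21})=0$ is zero.

\begin{Lemma}\label{min}
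The twist $J_0$ is minimal for $H$, and $J_0J_F$ is minimal for $HF$.
\end{Lemma}

\begin{proof}
By Lemma \ref{mu}, the ideals of $B_0$ are $\fa$-stable. So the support $H'$ of $J_0$ contains $[H,H]$. The center of $B_0$ contains a copy of the $H$-module $\cO(H/H')$. If $H'\neq H$, it therefore contains a nontrivial multiplicative or additive character of $H$. We have just excluded this. So $B_0$ is simple.

The coproduct identifies $B_{J_0J_F}(HF)$ with $(B_{J_0}(HF)\ot B_{J_F}(F))^F$. This is isomorphic to $(B_0\ot B_{J_F}(F))^{F\cap H}$, where $F\cap H$ acts on $B_0$ by right translations. Suppose that $f\in F\cap H$ acts on $B_0$ as conjugation by a unit. This unit is $H$-semi-invariant, so we may take it to be a character $\chi$. Evaluating at the identity gives $f=\kappa_\chi$, so $f=1$ by (\ref{kappa}). Hence the action is outer. In characteristic zero, the fixed ring of a simple ring under a finite outer group is simple [M1, Chapter 2].
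\end{proof}

\subsection{The Case $F=1$}

Evaluation at $c\in C$ is a one-dimensional representation $\C_c$ of $A_0(G)$. Let $\tilde H$ be the identity component of the fiber product of $H$ and the simply connected group of $\fl$, over the adjoint group of $\fl$. It is a finite cover of $H$, it acts on every $Y_\lambda$, and $J_0$ is a twist for it. By \ref{gal}(c), $Y_\lambda$ gives a representation of $A_0(\tilde H)$. Let $V_\lambda$ be its pullback under $A_0(G)\to A_0(H)\subset A_0(\tilde H)$. This construction is a dimension-preserving tensor functor on $\fl$-modules. By transport of structure, $\C_c\ot V_\lambda\cong V_{c\lambda}\ot\C_c$.

\begin{Proposition}\label{conn}
The representations $\C_c\ot V_\lambda$, $(c,\lambda)\in C\times\Lambda$, are irreducible and pairwise nonisomorphic. Every irreducible representation of $A_0(G)$ is one of them.
\end{Proposition}

\begin{proof}
The algebra $B_{J_0}(\tilde H)$ is strongly graded by the characters of $\ker(\tilde H\to H)$. The $B_0$-bimodule of $V_\lambda$ is $P\ot Y_\lambda$, where $P$ is one of the graded pieces, and so is an invertible bimodule. Since $B_0$ is central simple, $V_\lambda$ is irreducible, and its bimodule has endomorphism algebra $\End Y_\lambda$.

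If $\C_c\ot V_\lambda\cong V_{\lambda'}$, then $\C_c$ embeds in $V_{\lambda'}\ot V_\lambda^*$. This is a sum of modules $V_\nu$, so $c=1$ and $\lambda=\lambda'$. This proves the first statement. Now let $V$ be irreducible, given by $\pi:A_0(G)\to\Mat_n$.

\medskip\noindent\emph{Step 1: $V$ lives on a coset $gH=Hg$.}
Let $I$ be the kernel of the algebra map
$$B_{J_0}(G)\to B_0\ot\Mat_n,\qquad b\mapsto b_1|_H\ot\pi(b_2).$$
It lies in $\ker\pi$ and is stable under left translations by $H$. By \ref{gal}(d) and the minimality of $J_0$, it is also stable under right translations by $H$.

Twisting does not change the product of two translation-stable subspaces. So $I$ is an ideal of $\cO(G)$. For the same reason, the dimension of its zero set is the Gelfand--Kirillov dimension of $B_{J_0}(G)/I$, which is at most that of $B_0$, namely $\dim H$. Each irreducible component of the zero set is $H\times H$-stable, so it is a coset $gH=Hg$. The ideals of these cosets are ideals of $A_0(G)$, and some product of them lies in $I$. Hence one of them annihilates $V$.

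After translating by $g$, we may regard $V$ as a representation of $A_{10}=A_{J_1,J_0}(H)$, where $J_1$ is the conjugate of $J_0$ by $g^{-1}$. This twist comes from conjugate data with the same group $H$. Let $B_1=B_{J_1}(H)$, with functions $\mu^1_x$ and subgroup $Z_1$ as in Lemma \ref{mu}.

\medskip\noindent\emph{Step 2: removing $V_\lambda$.}
Let $M$ be the $(B_1,B_0)$-bimodule of $V$, and let $E$ be its algebra of bimodule endomorphisms. For $x\in\fa$ put
$$D_x(m)=x\cdot m-\mu_x^1m+m\mu_x.$$
By Lemma \ref{mu}, $D_x\in E$, and $[D_x,e]=x\cdot e$ for $e\in E$. The same formula defines $D$ on all equivariant bimodules between $B_0$ and $B_1$, in either order, and between each of them and itself. It is natural, it is zero on the unit bimodules, and it acts as $D\ot1+1\ot D$ on tensor products.

Since $B_0$ is central simple, $E\ot B_0^{op}$ embeds in $\End_{B_1}M$. Taking $H$-invariants gives $\dim E\le n^2$. If $\mathfrak{i}\subset E$ is a nonzero $H$-stable right ideal, then $\mathfrak{i}M=M$, because $V$ is irreducible. So $E$ has zero radical and no proper nonzero $H$-stable right ideals. As $H$ is connected, $E$ is the endomorphism algebra of an irreducible projective representation of $H$. That is, $E=\End Y_\lambda$ for some $\lambda$. Up to a scalar, $D_x$ is the action of $x$ on $Y_\lambda$.

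Now $\End(Y_\lambda\ot Y_\lambda^*)$ acts on the bimodule of $V\ot V_\lambda^*$. The projector onto the $\fl$-invariant line is $H$-invariant, and every $D_x$ is scalar on its image. So $V\ot V_\lambda^*$ has an irreducible subrepresentation $V'$ on whose bimodule $D$ is scalar. If $V'\cong\C_c$, then there is a nonzero map $\C_c\ot V_\lambda\to V$, and we are done. Thus we may assume that $D$ is scalar on $M$. We must show that $V\cong\C_c$ for some $c\in C$.

\medskip\noindent\emph{Step 3: $n=1$.}
Let $\phi=(\id\ot\pi)\Delta:B_0\to B_1\ot\Mat_n$. Applying $D_x$ to $V=M^H$ gives $\phi(\mu_x)\in B_1\ot1$. By Lemma \ref{mu}, $\phi(\cO(H/Z))\subset B_1\ot1$. So $\cO(H/Z)\subset A_{10}$ acts on $V$ by scalars.

The group $Z$ acts on $A_{10}$ by right translations. Schneider's theorem applies, because $H/Z$ is affine and $A_0(H)\to\cO(Z)$ is a surjection of Hopf algebras. Let $Q$ be the quotient of $A_{10}$ by the intersection of the $Z$-translates of $\ker\pi$. Then $Q^Z$ is the image of $\cO(H/Z)$, which is $\C$. So $Q$ is a $Z$-Galois object. By Lemma \ref{mov}, $\Mat_n$ is a Galois object for a subgroup $\Phi\subset Z$ of order $n^2$. Hence it equals $A_{J_\Phi,1}(\Phi)$ for a minimal twist $J_\Phi$. Now $(\pi\ot\id)\Delta$ is a morphism of right $A_0(H)$-Galois objects
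$$A_{10}\to\Mat_n\,\square_{\cO(\Phi)}\,A_0(H)=A_{J_0J_\Phi,J_0}(H).$$
It is an isomorphism, so $J_1$ is gauge equivalent to $J_0J_\Phi$.

We claim that $\Phi$ is abelian. On the $B_1$-bimodule of $V\ot V^*$ we have $D=0$. Arguing as above, we see that $\cO(H/Z_1)$ acts on $V\ot V^*$ through the counit. By Schneider's theorem, the kernel of $A_{J_1}(H)\to\cO(Z_1)$ is generated by its $Z_1$-invariants. So $V\ot V^*$ is a module over the commutative algebra $\cO(Z_1)$. For $z\in Z_1$ the space
$$\Hom(\C_z,V\ot V^*)=\Hom(\C_z\ot V,V)$$
has dimension at most $1$. The isomorphisms $V\ot\C_f\cong V$, $f\in\Phi$, make $\Phi$ act on $V\ot V^*=\End V$ by module automorphisms, and this is the regular representation of $\Phi$. For an irreducible representation $\tau$ of $\Phi$, the multiplicity space of $\tau$ contains some $\C_z$. This gives $\dim\tau$ independent embeddings of $\C_z$, so $\dim\tau=1$. The claim follows.

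The reductive group $T\Phi$ fixes $r$. By Kempf's theorem [K, Corollary 4.5], $r$ has positive weights for a cocharacter of $GL(X)$ that centralizes $T\Phi$. So on $X\ot X$ the R-form of $J_0J_\Phi$ has the same eigenvalues as that of $e^{s/2}J_\Phi$. These are the numbers $e^{s(\nu,\nu')}\psi(\nu,\nu')$, where $\nu,\nu'$ are weights of $T\Phi$ in $X$, and $\psi$ is the nondegenerate bicharacter on $\widehat\Phi$ defined by $J_\Phi$. In the same way, the eigenvalues of the R-form of $J_1$ lie in $\exp\LL$. The two R-forms are conjugate and $\psi$ takes values in roots of unity, so $\psi(\nu,\nu')=1$ for all $\nu,\nu'$. These weights generate $\widehat\Phi$. Hence $\Phi=1$ and $n=1$.

\medskip\noindent\emph{Step 4: the one-dimensional representations.}
Now $\pi\in\cO(G)^*$ is a character of $A_0(G)$. It acts on $X$ by an operator $x\in GL(X)$ such that $x\ot x$ commutes with the R-form $R_0$ of $J_0$. Conjugation by $\pi$ is an automorphism of the cotriangular Hopf algebra $A_0(G)$, and so of its minimal quotient $A_0(H)$. It permutes the grouplike elements, which are the characters of $H$. So there is a permutation $\chi\mapsto\chi'$ with
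$$x\kappa_\chi x^{-1}=\kappa_{\chi'},\qquad e^{s(\chi_1',\chi_2')}=e^{s(\chi_1,\chi_2)}.$$
Taking semisimple parts gives $xe^{s(\chi)}x^{-1}=e^{s(\chi')}$.

Since $\ft\cap\fa=0$, the characters of $H$ restrict to a subgroup of finite index in $\widehat T$. By the conditions on $s$, the elements $e^{s(\chi)}$ are therefore dense in $T$. So $x$ normalizes $T$. The second identity shows that $x$ takes $\chi|_T$ to $\chi'|_T$, and then that it fixes $s$. Hence $x\ot x$ commutes with
$$e^{-s/2}R_0e^{-s/2}=J(r)_{21}^{-1}J(r)=1+r+\cdots\in\End(X)^{\ot2}.$$
By the inversion principle, $x$ fixes $r$. Thus evaluation at $x$ is a character of $A_0(GL(X))$. It agrees with $\pi$ on the matrix coefficients of $X$, hence everywhere. Since $\pi$ kills the ideal of $G$, we get $x\in C$ and $V\cong\C_x$.
\end{proof}

\subsection{The General Case}\label{fin}

Let $F\times F$ act on $A_0(G)$ by left and right translations. As in [EG1, Section 4], the iterated coproduct gives an isomorphism of algebras
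$$A_J\cong\mathcal{A}^{F\times F},\qquad \mathcal{A}=A_{J_F,1}(F)\ot A_0(G)\ot B_{J_F}(F).$$
The two outer factors form a Galois object for $F\times F$. So taking invariants is an equivalence from equivariant $\mathcal{A}$-modules to $A_J$-modules, and it divides dimensions by $|F|^2$. The equivariant $\mathcal{A}$-modules are the spaces $W_1\ot N\ot W_2$, where $N$ is a projectively equivariant $A_0(G)$-module whose cocycle is inverse to that of $W_1\ot W_2$. Since $\dim(W_1\ot W_2)=|F|$, the corresponding $A_J$-module has dimension $\dim N/|F|$.

By Proposition \ref{conn}, the irreducible representations of $A_0(G)$ form the $F\times F$-set $C\times\Lambda$. The stabilizer $K_{c,\lambda}$ acts projectively on $\C_c\ot V_\lambda$. By the naturality of $Y_\lambda\mapsto V_\lambda$, it does so with the same cocycle as on $Y_\lambda$. By Clifford theory [CR, Section 11], the irreducible $N$ are, without repetition, the modules induced from $\C_c\ot V_\lambda\ot U^*$, with $(c,\lambda,U)$ as in the theorem. For these,
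$$\dim N=\frac{|F|^2}{|K_{c,\lambda}|}\dim Y_\lambda\dim U.$$
This proves Theorem \ref{main}. \qed

\medskip
If $N$ is induced from a semisimple module $V$ of $A_0(G)$, with the trivial subgroup as inducing group, then it is semisimple by Maschke's theorem, and the corresponding $A_J$-module is $W_1\ot V\ot W_2$. Every irreducible $N$ is a direct summand of such a module.

\section{Proof of Proposition \ref{normal}}

From Section 4 we use only Lemma \ref{min}. In this section $N=\dim X$.

\subsection{Reductive Supports}

The following statement was asked about in [EG2, Question 7.2]; see [G4] for special cases.

\begin{Lemma}\label{red}
If a reductive group $L\subset GL(X)$ has a minimal twist, then $L^0$ is a torus.
\end{Lemma}

\begin{proof}
Let $R$ be the R-form on $X\ot X$. Composed with the flip, it defines actions of $S_n$ on $X^{\ot n}$ with the same characters as the permutation actions. Choose a finitely generated ring $\mathcal{R}\subset\C$, smooth over $\mathbb{Z}$, which contains the entries of $R$. Consider a closed point of $\operatorname{Spec}\mathcal{R}$ with residue field $\mathbb{F}_q$ of characteristic $p>N+1$.

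\medskip\noindent\emph{Step 1: reduction modulo $p$.}
Over $\mathbb{F}_q$, the indecomposable tilting modules of $GL_N$ are the summands of the modules $X^{\ot n}\ot\det^{-m}$ [J, Chapter II.E]. The algebra $\End_{GL_N}(X^{\ot n})$ is the quotient of $\mathbb{F}_qS_n$ by the antisymmetrizer on $N+1$ letters [DP]. So the reduction of $R$ defines a monoidal functor $\cF$ from polynomial tilting modules to vector spaces. It preserves dimensions, as one sees by lifting idempotents to the completed local ring and comparing characters. In particular $\cF(\det)$ is a line, so $\cF$ extends to all tilting modules. It then extends to their bounded homotopy category, which is $D^b(\Rep GL_N)$.

We now use the Steinberg modules $St_j$, as in [CEH]. For any module $Y$ and $j\gg0$, the module $Y\ot St_j$ is tilting, and $\cF(St_j)\ne0$. So $\cF(Y)$ is concentrated in degree zero. Thus $\cF$ is a dimension-preserving fiber functor on $\Rep GL_N$. Let $B$ and $A$ be its Galois object and its cotriangular Hopf algebra. Both are finitely generated.

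\medskip\noindent\emph{Step 2: finite support.}
Let $X^{(j)}$ be the twist of $X$ by the $q^j$-th power Frobenius map. It is a subquotient of $X^{\ot q^j}$. The R-form makes each $\cF(Y)$ an $A$-module. Over $\mathbb{F}_q$ there are only finitely many $A$-modules of a given dimension. So $\cF(X^{(a)})\cong\cF(X^{(b)})$ for some $a<b$, and $\cF(\det)$ has finite order.

For $n\ge N^2q^b$, every monomial of degree $n$ in the matrix entries is divisible by the $q^b$-th power of an entry. So $X^{\ot n}$ is a subquotient of a sum of copies of $X^{\ot(n-q^b)}\ot X^{(b)}$. Hence the $A$-module $\cF(X^{\ot n})$ is a subquotient of a sum of copies of $\cF(X^{\ot(n-q^b+q^a)})$. By induction, one ideal of finite codimension annihilates all $\cF(Y)$. Thus the quotient $\bar A$ of $A$ by the radical of its R-form is finite-dimensional.

The $\bar A$-coinvariants of $B$ are central by \ref{gal}(d), and $B$ is a finite module over them [M2, Theorem 8.3.1]. So over $k=\bar{\mathbb{F}}_p$ the algebra $B$ maps onto a matrix algebra $E$. By Lemma \ref{mov}, $E$ is a Galois object for a finite subgroup scheme $\Gamma\subset GL_N$, and $\cF$ factors through restriction to $\Gamma$.

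By \ref{gal}(c), the $\Gamma$-submodules of $X^{\ot m}$ correspond to the subspaces invariant under the matrix entries, in the zeroth factor, of $R_{0m}\cdots R_{01}$. In characteristic zero the same holds for $L$. Fix an ultrafilter on the closed points of $\operatorname{Spec}\mathcal{R}$ that contains all nonempty open sets; ``almost all'' refers to it. Then for each $m$ and almost all points, $X^{\ot m}$ is a semisimple $\Gamma$-module whose constituents have the same dimensions as for $L$. If $L^0$ is not a torus, these dimensions are unbounded as $m$ varies. So it suffices to bound, in terms of $N$, the dimensions of the irreducible $\Gamma$-modules for almost all points.

\medskip\noindent\emph{Step 3: $\Gamma^0$ is diagonalizable.}
The ultraproduct of the fields $k$ is algebraically closed of characteristic zero. Over it, let $L'\subset GL_N$ be the smallest closed subgroup whose equations vanish on almost all $\Gamma$. A subspace of $X$ or of $\mathfrak{gl}_N$ is $L'$-stable exactly when it is an ultraproduct of $\Gamma$-stable subspaces. So $X$ is a semisimple $L'$-module, and $L'$ is reductive. The ultraproduct of the Lie algebras $\fk=\operatorname{Lie}\Gamma$ is an ideal of $\operatorname{Lie}L'$. So for almost all points one of two things happens. Either $\fk$ is toral, or $\fk'=[\fk,\fk]$ is nonzero, has nondegenerate Killing form, and satisfies $H^1(\fk')=H^2(\fk')=0$.

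In the second case there is a unique Lie algebra map $u:\fk'\to E$ with $[u_x,\cdot]=x$. By uniqueness it is $\Gamma$-equivariant. So it sends the Casimir element to an element of $E^\Gamma=k$. But right multiplication by this element has the Casimir tensor as its second-order symbol, as in the proof of Lemma \ref{mu}. This contradicts \ref{gal}(a). Hence $\fk$ is toral, and $\Gamma^0$ is diagonalizable [DG, IV, \S3].

\medskip\noindent\emph{Step 4: $p$ does not divide $|\Gamma(k)|$.}
Let $\Gamma_1\subset\Gamma(k)$ be the centralizer of $\Gamma^0$. The quotient $\Gamma(k)/\Gamma_1$ permutes the weights of $\Gamma^0$ in $X$ faithfully, so it embeds in $S_N$. For $g\in\Gamma_1$ let $u_g\in E$ be a unit implementing $g$. These units are linearly independent by \ref{gal}(a). The group $\Gamma^0$ acts on $ku_g$ by a character that is multiplicative in $g$, hence trivial for $g\in\Pi=[\Gamma_1,\Gamma_1]$.

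So the $u_g$, $g\in\Pi$, span a twisted group algebra whose radical $\mathfrak{r}$ is $\Gamma$-stable. The right ideal $\mathfrak{r}E$ is $\Gamma$-stable and proper, so $\mathfrak{r}=0$. The simple modules of this twisted group algebra are then free over a Sylow $p$-subgroup $P$ of $\Pi$. Hence $|P|^2$ divides $|\Pi|$, and $P=1$. Thus $\Gamma(k)$ is $p$-solvable.

A normal $p$-subgroup of $\Gamma(k)$ lies in $\Gamma_1$, so it is normal in $\Gamma$. It is trivial, because $X$ is semisimple. By [HH, Theorem B], an element of order $p$ in $\Gamma(k)$ would have a minimal polynomial of degree at least $p-1>N$. So there is no such element.

Jordan's theorem now applies to $\Gamma_1$. Hence $\Gamma$ has a commutative subgroup scheme whose index is bounded in terms of $N$. This index bounds the dimensions of the irreducible $\Gamma$-modules.
\end{proof}

\subsection{Toral Supports}

Let $J_L$ be a minimal twist for a subgroup $L\subset GL(X)$ such that $L^0$ is a torus. Put $B=B_{J_L}(L)$. It is strongly graded by the characters of $L^0$, with finite-dimensional graded pieces. Its degree zero part is a Galois object for $L/L^0$, so it is semisimple.

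\begin{Lemma}\label{tor}
The twist $J_L$ is gauge equivalent to $e^{s/2}J_F$, with $T\subset L^0$, $s$ and $F\subset L$ as in Section 3.
\end{Lemma}

\begin{proof}
Let $\epsilon$ be a primitive idempotent of degree zero. Then $\epsilon B\epsilon$ is a quantum torus on a sublattice of finite index in $\widehat{L^0}$. Since $B$ is simple, different choices of $\epsilon$ give graded Morita equivalent quantum tori. So the sublattice and the commutator bicharacter do not depend on $\epsilon$, and are $L$-invariant. The projection of this bicharacter to $\exp\LL$ is $e^s$ for a unique $L$-invariant $\LL$-valued alternating form $s$ on $\widehat{L^0}$.

Thus $J'=e^{-s/2}J_L$ is a twist for $L$. The algebra $B_{J'}(L)$ is Morita equivalent to a quantum torus at roots of unity, so it has a nonzero representation. Hence $J'$ has finite support $F$. Gauge transformations commute with multiplication by the invariant twist $e^{s/2}$. Take for $T$ the smallest torus with $s\in\wedge^2\ft$.
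\end{proof}

Now let $\mathbf{G}=GL(X)$, and let $\cF_L$ be the fiber functor on $\Rep\mathbf{G}$ defined by $J_L$. Its deformations are governed by the Davydov--Yetter complex, whose $n$-cochains are the natural endomorphisms of $\cF_L(Y_1\ot\cdots\ot Y_n)$. This complex contains the $L$-invariant part of the untwisted complex $(\cO(\mathbf{G})^{\ot n})^*$. The cohomology of that part is $(\wedge^n\mathfrak{gl}_N)^L$, the class of a cocycle being its antisymmetrization.

\begin{Lemma}\label{coh}
This inclusion is a quasi-isomorphism.
\end{Lemma}

\begin{proof}
By \ref{gal}(a), the $n$-cochains are the natural $L$-equivariant $B$-linear endomorphisms of $Y_1\ot\cdots\ot Y_n\ot B$. They form the space $\Hom_L(\cO(\mathbf{G})^{\ot n},B)$, where $L$ acts on $\mathbf{G}$ by conjugation. One outer face of the differential is given by the counit. The other moves a factor of $B$ past another one, so by \ref{gal}(d) it is given by the Miyashita--Ulbrich action of $\cO(L)$. As $L$ is reductive, the cohomology is $\Ext^n_{\cO(\mathbf{G})}(\C_1,B)^L$, where $\C_1$ is the skyscraper at the identity. The subcomplex corresponds to $\C\subset B$.

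The summand of the $\cO(L)$-module $B$ supported outside $L^0$ contributes nothing. On the remaining summand, $\cO(L^0)$ preserves the graded pieces, and so acts locally finitely. Only the generalized eigenspace at the identity contributes. Its socle is the center $\C$. If it were larger than $\C$, there would be an element $u$ of degree zero with $[u,\cdot]=x$ for some nonzero $x\in\operatorname{Lie}L^0$. But $u$ is algebraic over $\C$, while $x$ has infinitely many eigenvalues on $B$. So this eigenspace is $\C$.
\end{proof}

\subsection{Arbitrary Supports}

Let $J$ be a twist for $G$, regarded as a twist for $\mathbf{G}$. We claim that after a gauge transformation there are a pair $(L,J_L)$ as above and a cocharacter $\gamma$ centralizing $L$, such that on $X\ot X$ the R-form of $J$ is that of $J_L$ plus terms of positive $\gamma$-weight.

We prove this for twists for any Levi subgroup $G'\subset\mathbf{G}$, with $L$, $\gamma$ and the gauge transformation inside $G'$, by induction on $\dim G'$. If the support is reductive, use Lemma \ref{red} and the trivial cocharacter. Otherwise the fixed vectors of its unipotent radical show that the support lies in a proper parabolic subgroup of $G'$. Let $\gamma_1$ be a cocharacter defining this parabolic subgroup. Then $J$ has nonnegative $\gamma_1$-weights, and its part of weight zero is a twist for the centralizer $G''$ of $\gamma_1$. By induction we get a gauge transformation, a pair $(L,J_L)$ and a cocharacter $\gamma_2$ inside $G''$. Then $\gamma=m\gamma_1+\gamma_2$ works for $m\gg0$.

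By Schur--Weyl duality, a fiber functor on $\Rep\mathbf{G}$ is determined by its R-form on $X\ot X$. So the $\gamma$-filtration of $X$ extends to a filtration of the fiber functor of $J$, and the associated graded functor is $\cF_L$ with its $\gamma$-grading. Split the filtration on each irreducible $\mathbf{G}$-module. This puts $J$ in a gauge in which it equals $J_L$ plus terms of positive weight.

We now use Drinfeld's order-by-order method, as in [EG2, Section 6]. Suppose that in all weights less than $n$ we have
$$J=J(r)J_L,\qquad\CYB(r)=0,$$
for some $r\in(\wedge^2\mathfrak{gl}_N)^L$ of positive weights. This holds for $n=1$ with $r=0$. Let $j$ be the part of weight $n$ of $J-J(r)J_L$.

Since $J$ is a twist, the part of weight $n$ of the defect of $J(r)$ equals $\pm dj$. By Subsection \ref{nil}, it depends linearly on the part $\CYB(r)_n$ of weight $n$, and its cohomology class is a nonzero multiple of $\CYB(r)_n$. By Lemma \ref{coh}, $\CYB(r)_n=0$, and so $dj=0$. By the same lemma, $j=\frac12r_nJ_L+du$, where $r_n\in(\wedge^2\mathfrak{gl}_N)^L$ and $u$ have weight $n$. A gauge transformation by $1\pm u$ removes $du$. Replacing $r$ by $r+r_n$ then gives the hypothesis for $n+1$.

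Each module has finitely many weights, so the process converges. By Lemma \ref{tor}, $J$ is gauge equivalent, as a twist for $\mathbf{G}$, to $J(r)e^{s/2}J_F$ for some data as in Section 3. By Lemma \ref{min}, the latter twist is minimal for $HF$. By the uniqueness of supports, after a conjugation in $\mathbf{G}$ the group $HF$ is the support of $J$ in $G$, and the two minimal twists for it are gauge equivalent. So the data lie in $G$, and the gauge equivalence holds for $G$. \qed

\begin{thebibliography}{CEH}
\bibitem[Bi]{Bi} J. Bichon, Hopf--Galois objects and cogroupoids, Rev. Un. Mat. Argentina 55 (2014).
\bibitem[BG]{BG} K. A. Brown and S. Gelaki, Twisted unipotent groups, arXiv:2407.07005.
\bibitem[CEH]{CEH} K. Coulembier, I. Entova-Aizenbud and T. Heidersdorf, Monoidal abelian envelopes and a conjecture of Benson and Etingof, Algebra Number Theory 16 (2022).
\bibitem[CR]{CR} C. Curtis and I. Reiner, Methods of Representation Theory I, Wiley, 1981.
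\bibitem[D]{D} V. Drinfeld, On constant quasiclassical solutions of the Yang--Baxter quantum equation, Soviet Math. Dokl. 28 (1983).
\bibitem[DG]{DG} M. Demazure and P. Gabriel, Groupes alg\'ebriques, Masson, 1970.
\bibitem[DP]{DP} C. De Concini and C. Procesi, A characteristic free approach to invariant theory, Adv. Math. 21 (1976).
\bibitem[EG1]{EG1} P. Etingof and S. Gelaki, The representation theory of cotriangular semisimple Hopf algebras, Internat. Math. Res. Notices (1999).
\bibitem[EG2]{EG2} P. Etingof and S. Gelaki, On cotriangular Hopf algebras, Amer. J. Math. 123 (2001), arXiv:math/0002128.
\bibitem[EK]{EK} P. Etingof and D. Kazhdan, Quantization of Lie bialgebras I, II, Selecta Math. 2 (1996) and 4 (1998).
\bibitem[G1]{G1} S. Gelaki, Twisting of affine algebraic groups, I, arXiv:1406.2987.
\bibitem[G2]{G2} S. Gelaki, Twisting of affine algebraic groups, II, arXiv:2009.07760.
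\bibitem[G3]{G3} S. Gelaki, Twisting of affine algebraic groups, III, arXiv:2610.29948.
\bibitem[G4]{G4} S. Gelaki, Hopf $2$-cocycles for certain affine algebraic reductive groups, arXiv:2607.18599.
\bibitem[GS]{GS} S. Gelaki and G. Sanmarco, On finite group scheme-theoretical categories, I, arXiv:2306.10205.
\bibitem[HH]{HH} P. Hall and G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, Proc. London Math. Soc. 6 (1956).
\bibitem[J]{J} J. C. Jantzen, Representations of Algebraic Groups, 2nd ed., AMS, 2003.
\bibitem[K]{K} G. Kempf, Instability in invariant theory, Ann. of Math. 108 (1978).
\bibitem[M1]{M1} S. Montgomery, Fixed Rings of Finite Automorphism Groups of Associative Rings, Lecture Notes in Math. 818, Springer, 1980.
\bibitem[M2]{M2} S. Montgomery, Hopf Algebras and Their Actions on Rings, CBMS 82, AMS, 1993.
\bibitem[Mo]{Mo} M. Movshev, Twisting in group algebras of finite groups, Funct. Anal. Appl. 27 (1993).
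\bibitem[S]{S} H.-J. Schneider, Principal homogeneous spaces for arbitrary Hopf algebras, Israel J. Math. 72 (1990).
\end{thebibliography}

\end{document}
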